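# Exact randomization tests without random numbers: A tiling approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sign-flip and permutation tests are usually computed from a random sample of transformations. Such tests keep their level on average over the sample, but their outcome depends on the seed. The established deterministic alternative is to use a subgroup. We determine, up to logarithmic factors, how accurately an exact deterministic test with $M$ reference values can reproduce the full sign-flip $p$-value for all data sets. For the two-sided one-sample test with $n$ observations, subgroups need $\log M$ of order $\varepsilon^{-2}\log(n\varepsilon^2)$ to reach error $\varepsilon$, up to powers of $\log(1/\varepsilon)$. Thus no subgroup of polynomial size has vanishing error. We propose instead to tile the reference set and to let the data select the tile. The resulting test is exact for every fixed table of transformations, and almost all tables have error $O(\sqrt{n/M})$. A lower bound shows that this rate is optimal up to a factor $(\log M)^{3/2}$. The construction extends to quadratic forms, rank statistics and all uniform randomization designs. For linear statistics we also give a table that involves no random choice.

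## 1 Introduction

Randomization tests are used throughout medicine, genetics and econometrics, because they control the type-I error in finite samples for any test statistic. Their reference sets are, however, too large to enumerate: $n$ signs already give $2^n$ configurations. One therefore draws transformations at random (Dwass, 1957). The Monte Carlo test is exact when the probability is taken over the data and the draws together (Hemerik and Goeman, 2018). Two analysts may then reach different conclusions from the same data. Fixing the seed removes this problem, but also the guarantee, since a fixed list of transformations can give a liberal test (Southworth et al., 2009).

There are two general remedies. The first is to use a subgroup. This goes back to Chung and Fraser (1958). Koning and Hemerik (2024) developed it into exact, replicable tests with good power in location models.

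The second is to keep an arbitrary list and to compose it with the inverse of a randomly chosen member (Hemerik and Goeman, 2018; Ramdas et al., 2023). Validity then rests on this external draw. Averaging over the draw gives a deterministic $p$-value, which Ramdas et al. (2023) show to be valid up to a factor of two.

Other methods exploit a particular statistic. Examples are deterministic approximate counting for linear statistics (Štefankovič et al., 2012) and the discrepancy approximations of He et al. (2019). To our knowledge, it has remained open whether one small reference scheme can be deterministic, exact for every statistic, and uniformly close to the full test.

**The aims of this paper** are (i) to characterize the exact deterministic schemes, (ii) to determine the accuracy attainable with subgroups, (iii) to construct exact schemes of polynomial size whose error vanishes uniformly over all data sets, and (iv) to show that their accuracy is nearly optimal. The main device is to take the external draw of the second remedy from the data themselves. This is legitimate if the list is chosen so that its translates tile the reference set.

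Section 2 introduces the model. Section 3 treats general exact schemes and subgroups. Section 4 presents the tiling approach and the lower bound, and Section 5 applies the results to standard designs. All proofs are in the supplement.

We write $U_B$ for the uniform distribution on a finite set $B$, and $|B|$ for its cardinality. Products of sign vectors are taken componentwise. Logarithms are natural, and $C$ denotes an absolute constant that may change between statements.

## 2 Statistical model and hypotheses

We represent the data as a pair $(A,\omega)$, where $\omega$ lies in a finite set $\Omega$ with $N$ elements. Put $U=U_\Omega$. The null hypothesis is
$$H_0:\ \text{given } A,\ \omega \text{ has distribution } U .$$
The set $\Omega$ may depend on $A$.

The main example consists of independent nonzero observations $X_1,\dots,X_n$ that are symmetric about zero under $H_0$. Here $A$ contains the absolute values and $\omega\in\{-1,1\}^n$ the signs. In a randomized experiment, $\omega$ is the assignment. For invariance under a finite group, $\Omega$ is the orbit of the data.

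Given $A$, a test statistic is a function $T:\Omega\to\mathbb R$. Its full $p$-value is
$$p(T,\omega)=U\{T\ge T(\omega)\}.$$

A *reference scheme* $R$ assigns to each $\omega$ a set $R(\omega)\subseteq\Omega$ containing $\omega$, and replaces $p$ by
$$p_R(T,\omega)=U_{R(\omega)}\{T\ge T(\omega)\}.$$
The scheme is fixed in advance and does not depend on $T$. Its *size* is $\max_\omega|R(\omega)|$. We call it *exact* if
$$U\{\omega:\ p_R(T,\omega)\le\alpha\}\le\alpha\qquad\text{for all } T:\Omega\to\mathbb R \text{ and }\alpha\in[0,1].$$

As the data vary, $T$ ranges over a class $\mathcal T$. We measure accuracy by
$$\operatorname{err}(R,\mathcal T)=\sup_{T\in\mathcal T}\max_{\omega\in\Omega}|p_R(T,\omega)-p(T,\omega)| .$$
If this error is at most $\varepsilon$, then
$$\{p\le\alpha-\varepsilon\}\subseteq\{p_R\le\alpha\}\subseteq\{p\le\alpha+\varepsilon\}.$$
Hence, under *every* alternative, the power lies between the powers of the full test at levels $\alpha-\varepsilon$ and $\alpha+\varepsilon$.

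For sign flips we consider the classes
$$\mathcal L=\{\omega\mapsto\langle a,\omega\rangle: a\in\mathbb R^n\},\qquad \mathcal Q_q=\{\omega\mapsto\|W\omega\|^2: W\in\mathbb R^{q\times n}\}.$$
The classes $\mathcal L$ and $\mathcal Q_1$ describe one-sided and two-sided tests based on linear contrasts of the observations or of their signed ranks.

## 3 Exact schemes and subgroups

A scheme is a *partition scheme* if $R(\omega)$ is the block containing $\omega$ in a fixed partition of $\Omega$. Such schemes are conditional randomization tests, whose validity is well known (see Zhang and Zhao, 2023). Among schemes of constant size, there are no other exact ones.

**Theorem 3.1.** *Every partition scheme is exact. Conversely, an exact scheme with $|R(\omega)|=M$ for all $\omega$ is a partition scheme. In particular, if $\Omega$ is a group and $R(\omega)=\omega G$ for a fixed subset $G$ containing the identity, then $R$ is exact if and only if $G$ is a subgroup.*

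Thus any method that applies the same list of sign flips to every data set must use a subgroup to be exact. We write $R_G$ for the corresponding scheme.

**Theorem 3.2.** *Let $\Omega=\{-1,1\}^n$.*

1. *Let $G$ be a subgroup of order $M$. If $r\ge1$ is an integer with $\sum_{j\le r}\binom nj>2M$, then*
$$\operatorname{err}(R_G,\mathcal Q_1)\ge\frac1{2\sqrt r}.$$
*If $M<2^{n-1}$, the error is also at least $(2n)^{-1/2}$.*
2. *For $0<\varepsilon<1/2$, put $k=\lceil C\varepsilon^{-2}\log^2(1/\varepsilon)\rceil$. There is a subgroup of order at most $2\sum_{j\le k}\binom nj$ whose error for $\mathcal L\cup\mathcal Q_1$ is at most $\varepsilon$.*

Part 2 is a direct consequence of Diakonikolas et al. (2010). Part 1 combines the sphere-packing argument of coding theory with the familiar sensitivity of a majority vote to a parity constraint.

Let $\varepsilon\le1/4$ and $n\ge\varepsilon^{-2}$. Taking $r=\lceil1/(4\varepsilon^2)\rceil-1$ shows that error $\varepsilon$ requires
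$$2M\ge(4n\varepsilon^2)^{1/(8\varepsilon^2)}.$$
If $M\le n^\gamma$, the error is at least $1/(2\sqrt{\gamma+1})$ for all large $n$. The proof also shows that the defect is not confined to large $p$-values.

These statements concern the worst case over data sets. They do not contradict the good power of subgroups in the models studied by Koning and Hemerik (2024).

## 4 Tiling approach

We first describe the method for sign flips. Let $M=2^r$ with $r\le n$, and fix any table
$$f:\{-1,1\}^r\to\{-1,1\}^{n-r}.$$
Put $c(u)=(u,f(u))$. The test is computed as follows.

1. Read off the signs $u_0$ of the first $r$ observations.
2. For each $u\in\{-1,1\}^r$, multiply the observations by the sign vector $c(u)c(u_0)$ and evaluate the statistic.
3. Report the proportion of these $M$ values that are at least as large as the observed one.

This is the formula of Hemerik and Goeman (2018), with their random draw replaced by $c(u_0)$. The sign vectors visited in Step 2 form one of the sets
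$$B_v=\{(u,vf(u)):u\in\{-1,1\}^r\},\qquad v\in\{-1,1\}^{n-r}. \tag{4.1}$$
These sets partition the cube, whatever $f$ is. If $f$ is a homomorphism, the method is a subgroup test. The gain in accuracy comes from dropping this requirement.

For a general $\Omega$ and $1\le M\le N$, put $L=\lfloor N/M\rfloor$ and $K=\lfloor N/L\rfloor$, so that $M\le K<2M$. Arrange $\Omega$ in $K$ complete rows of length $L$ and at most one incomplete row. Label the columns by a group of order $L$, written multiplicatively, for instance a cyclic group. A table assigns a group element $f(u)$ to each complete row $u$.

The block $B_v$ consists of the entries $(u,vf(u))$ of the complete rows, together with entry $v$ of the incomplete row if it exists. The resulting partition scheme $R_f$ has size at most $2M$. Its size is exactly $M$ if $M$ divides $N$, and (4.1) is a special case.

Let $\mathcal S$ be the family of all sets $\{T\ge t\}$ with $T\in\mathcal T$ and $t\in\mathbb R$. Let $D\ge1$ be a bound on its Vapnik–Chervonenkis (VC) dimension.

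**Theorem 4.1.** *The scheme $R_f$ is exact for every table $f$. Suppose that the entries of $f$ are drawn independently and uniformly, and let $0<\delta<1$.*

1. *With probability at least $1-\delta$,*
$$\operatorname{err}(R_f,\mathcal T)\le\max_v\max_{S\in\mathcal S}|U_{B_v}(S)-U(S)|\le C\sqrt{\frac{D+\log(N/\delta)}M}.$$
2. *Put $\Lambda=(D+1)\log(N+1)+\log(2/\delta)$. With probability at least $1-\delta$, simultaneously for all $T\in\mathcal T$ and $\omega\in\Omega$,*
$$|p_{R_f}(T,\omega)-p(T,\omega)|\le2\sqrt{\frac{p(T,\omega)\Lambda}M}+\frac{3\Lambda}M .$$
3. *For any single $T:\Omega\to\mathbb R$, any $\omega$ and any $t>0$,*
$$P\big(|p_{R_f}(T,\omega)-p(T,\omega)|>t+3/M\big)\le2e^{-2Mt^2}.$$

The table can be drawn once, published, and used for all later data sets. The type-I error guarantee does not depend on the quality of this draw. Part 2 gives relative accuracy for small $p$-values. Part 3 shows that, for the data set at hand, the method has the usual Monte Carlo accuracy even when $M$ is much smaller than $D$.

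For $\mathcal Q_1$ we have $D=O(n)$, as shown in Section 5, so Part 1 gives error $O(\sqrt{n/M})$. No partition does much better.

**Theorem 4.2.** *Let $\Omega=\{-1,1\}^n$ and $n\le M\le e^{n/16}/3$. Every partition scheme $R$ of size at most $M$ satisfies*
$$\operatorname{err}(R,\mathcal Q_1)\ge\frac1{1000}\sqrt{\frac n{M\log^3(3M)}}.$$

By Theorem 3.1, this covers all exact schemes of constant size. For a budget of order $n^\gamma$ with fixed $\gamma>1$, the optimal error is therefore $n^{(1-\gamma)/2}$ up to logarithms. The error of every subgroup within this budget stays bounded away from zero.

For linear statistics, the random choice of the table can be removed as well.

**Theorem 4.3.** *Let $n\ge2$ and $0<\varepsilon<1/8$. There is an explicit table $f$ with $\operatorname{err}(R_f,\mathcal L\cup\mathcal Q_1)\le\varepsilon$ and*
$$\log M\le C\log(n/\varepsilon)\{\log\log(n/\varepsilon)\}^2 .$$
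*Each entry can be computed deterministically in time polynomial in $n$ and $1/\varepsilon$.*

The proof converts the pseudorandom generator of Gopalan et al. (2018) into a tiling, using the two-source extractor idea of Chor and Goldreich (1988).

## 5 Application to standard designs

We use the following result of Goldberg and Jerrum (1995). Suppose that membership in a family of sets is described by a Boolean combination of $s$ polynomial inequalities of degree at most $b$, involving $k$ real parameters. Then its VC dimension is at most $2k\log_2(8ebs)$. Below, the parameters are the data values and the threshold, while $b$ and $s$ are bounded. We keep $\delta$ fixed.

### 5.1 Sign flips and the wild bootstrap

For $\mathcal Q_q$ we obtain $D=O(nq)$, so a table of size $O(nq/\varepsilon^2)$ suffices. This includes the sign-flip version of Hotelling's test for $q$-variate observations. That statistic is an increasing function of $\|(X^\top X)^{-1/2}X^\top\omega\|^2$, where $X$ is the data matrix, assumed to have full column rank.

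As a numerical comparison, take $\mathcal Q_1$ with $n=100$ and $\varepsilon=0.05$. By Theorem 3.2, a subgroup needs at least $2^{99}$ elements. For a tiling, there are at most $2^{n^2}$ threshold sets and $2^n$ blocks. Hoeffding's inequality and a union bound show that $M=2^{21}$ suffices, except with probability below $10^{-9}$.

The middle term in Theorem 4.1(1) controls all thresholds, not only the observed one. Hence, for any Rademacher wild bootstrap statistic in $\mathcal T$, a single block reproduces the conditional bootstrap distribution function uniformly. Bootstrap consistency is inherited whenever the bound tends to zero, even without exact sign invariance.

### 5.2 Two-sample experiments

Under complete randomization of $n$ units, we have $N\le2^n$. The difference in means, linear rank statistics and Welch's studentized statistic all have $D=O(n)$. Thus $M=O(n/\varepsilon^2)$ suffices.

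### 5.3 Incomplete repeated measurements

Consider $n$ independent subjects measured on $d\ge2$ occasions, with values missing completely at random. Under the hypothesis that each subject's measurements are exchangeable, let $\Omega$ consist of the distinct within-subject rearrangements of the observed values. Then $\log N\le n\log d!$.

Take any quadratic form in the $d$ means of the pooled mid-ranks, with a matrix that is constant on $\Omega$. It is described by at most $nd+d^2$ parameters. For each pattern of missing values and ties, $M=O((nd\log d+d^2)/\varepsilon^2)$ therefore gives an exact deterministic test within $\varepsilon$ of the full permutation test.

## 6 Summary

An exact test that applies a fixed list of sign flips must use a subgroup, and no subgroup of polynomial size approximates the full test uniformly. A list that depends on a few observed signs achieves exactness, reproducibility and nearly optimal uniform accuracy together.

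The lower bounds concern sign flips and schemes chosen independently of the statistic. The factor $(\log M)^{3/2}$ between Theorems 4.1 and 4.2 remains open, as does an explicit table of optimal size. As with subgroup tests, the table and the ordering of the observations must be fixed without reference to the outcomes.

---

# Supplementary material

## Proofs

***Proof of Theorem 3.1:***

Let $B$ be a block of a partition. If some elements of $B$ have $p_R\le\alpha$, choose one with the smallest value of $T$. Its $p$-value counts all of them, so there are at most $\alpha|B|$ such elements. Summing over the blocks proves exactness.

For the converse, assume $M\ge2$, since $M=1$ is trivial. For a strict ordering of $\Omega$, call $\omega$ a *winner* if it is the largest element of $R(\omega)$. Exactness at level $1/M$ implies that every ordering has at most $N/M$ winners. Under a uniformly random ordering, the expected number of winners is exactly $N/M$. Hence all orderings have the same number of winners.

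Let $\omega'\in R(\omega)$ with $\omega'\ne\omega$, and put $E=R(\omega)\setminus\{\omega,\omega'\}$. Order $\Omega$ with $E$ at the bottom, then $\omega'$, then $\omega$, and then the remaining elements. Then $\omega$ is a winner. The element $\omega'$ is not, because only $M-2$ elements lie below it.

Now exchange $\omega$ and $\omega'$. No other element changes its status, and $\omega$ ceases to be a winner. Therefore $\omega'$ becomes one. This means $R(\omega')\subseteq E\cup\{\omega,\omega'\}=R(\omega)$. Since both sets have $M$ elements, they are equal, and $R$ is a partition scheme.

If $R(\omega)=\omega G$ is exact, apply this conclusion at the identity. It gives $gG=G$ for all $g\in G$, so the finite set $G$ is a subgroup. Conversely, the cosets of a subgroup form a partition. ∎

***Proof of Theorem 3.2:***

*Part 1.* Put $G'=G\cup(-G)$, a subgroup of order at most $2M$. For statistics with $T(-\omega)=T(\omega)$, the groups $G$ and $G'$ give the same $p$-values.

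Call $J\subseteq\{1,\dots,n\}$ a *check set* if $\prod_{i\in J}g_i=1$ for all $g\in G'$. Every check set has even cardinality, because $G'$ contains the vector of minus signs.

The group $G'$ has at most $2M$ characters. If $\sum_{j\le r}\binom nj>2M$, two distinct sets of cardinality at most $r$ induce the same character. Their symmetric difference is a nonempty check set of cardinality at most $2r$. If $M<2^{n-1}$, then $G'$ is a proper subgroup, so a nonempty check set exists and has cardinality at most $n$.

Choose a nonempty check set $J$ of minimum cardinality $w$. Its only subsets that are check sets are $\emptyset$ and $J$. By duality for binary linear codes, the projection of $G'$ onto $J$ consists of all vectors with an even number of minus signs.

Take $T(\omega)=(\sum_{j\in J}\omega_j)^2$, and let $\omega$ have $i<w/2$ minus signs in $J$. Since $w$ is even,
$$p(T,\omega)=2^{1-w}\sum_{j\le i}\binom wj,\qquad p_{R_G}(T,\omega)=2^{2-w}\sum_{\substack{j\le i\\ j\equiv i\ (\mathrm{mod}\ 2)}}\binom wj .$$
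Subtraction gives
$$p_{R_G}-p=2^{1-w}\sum_{j\le i}(-1)^{i-j}\binom wj=2^{1-w}\binom{w-1}i. \tag{S.1}$$
For $i=w/2-1$, this equals $2^{-w}\binom w{w/2}\ge(2w)^{-1/2}$. Both lower bounds follow.

Two further consequences are useful. First, a geometric series gives
$$\sum_{j\le i}\binom wj\le\binom wi\frac{w-i+1}{w-2i+1}.$$
Together with (S.1), this yields $p_{R_G}\ge(2-2i/w)\,p$ for every $i<w/2$. This lower bound on the relative error increases towards the tail.

Second, zero observations are not needed. Give the coordinates outside $J$ a common magnitude in $(0,1/n)$ and negative observed signs. The exceedance set and both $p$-values are unchanged.

*Part 2.* Diakonikolas et al. (2010) prove the following. For $0<\eta\le1/4$ and $k\ge C\eta^{-2}\log^2(1/\eta)$, every $k$-wise independent distribution of fair signs gives each halfspace a probability within $\eta$ of its uniform probability. We take $\eta=\varepsilon/2$. If $k\ge n$, the whole group can be used.

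Otherwise, let $m$ be minimal with $2^m>\sum_{j<k}\binom{n-1}j$. Choose $h_1,\dots,h_n\in\mathbb F_2^m$ successively, so that none is a sum of at most $k-1$ earlier vectors. Then any $k$ of them are linearly independent. The subgroup
$$G=\big\{\big((-1)^{\langle h_i,y\rangle}\big)_{i\le n}:y\in\mathbb F_2^m\big\}$$
has order at most $2^m\le2\sum_{j\le k}\binom nj$. The uniform distribution on each of its cosets is $k$-wise independent.

An exceedance set of a statistic in $\mathcal Q_1$ is either the whole cube or a disjoint union of two halfspaces. The error is therefore at most $2\eta=\varepsilon$. ∎

***Proof of Theorem 4.1:***

For each complete row $u$, the map $v\mapsto vf(u)$ is a bijection. Thus the blocks form a partition, and exactness follows from Theorem 3.1.

Fix $v$. The entries $Y_u=(u,vf(u))$ are independent, and $Y_u$ is uniform on row $u$. Let $U'$ be the uniform distribution on the $K$ complete rows, and put
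$$\widehat U_v(S)=\frac1K\sum_u\mathbf 1\{Y_u\in S\}.$$
Then $E\widehat U_v(S)=U'(S)\le2U(S)$. The incomplete row has fewer than $L$ entries and contributes at most one entry to $B_v$. Consequently,
$$|U_{B_v}(S)-U(S)|\le|\widehat U_v(S)-U'(S)|+2/K. \tag{S.2}$$

*Part 1.* For any fixed points $y_1,\dots,y_K$ and independent fair signs $\xi_u$, Dudley's entropy bound for VC classes gives
$$E\max_{S\in\mathcal S}\Big|\frac1K\sum_u\xi_u\mathbf 1\{y_u\in S\}\Big|\le C\sqrt{D/K};$$
see Vershynin (2018, Section 8.3). Symmetrization requires only that the $Y_u$ be independent. Hence
$$Z_v=\max_{S\in\mathcal S}|\widehat U_v(S)-U'(S)|$$
has expectation at most $2C\sqrt{D/K}$.

Changing one $Y_u$ changes $Z_v$ by at most $1/K$. By the bounded differences inequality,
$$P(Z_v>EZ_v+t)\le e^{-2Kt^2}.$$
Take $t^2=\log(N/\delta)/(2K)$ and a union bound over the $L\le N$ blocks. Now (S.2) and $K\ge M$ give the second inequality. The first holds because $\{T\ge T(\omega)\}\in\mathcal S$.

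*Part 2.* By Sauer's lemma, $|\mathcal S|\le(N+1)^D$. The variance of $K\widehat U_v(S)$ is at most $KU'(S)\le2KU(S)$. By Bernstein's inequality, except with probability $2e^{-\Lambda}$,
$$|\widehat U_v(S)-U'(S)|\le2\sqrt{U(S)\Lambda/K}+2\Lambda/(3K).$$
Take a union bound over $S$ and $v$. The assertion follows from (S.2) and $\Lambda\ge1$.

*Part 3.* Suppose that $\omega$ lies in a complete row $u_0$, and condition on $f(u_0)$. This determines the label of the block containing $\omega$. Its entries in the other complete rows remain independent and uniform.

Replace $\omega$ in this block by an independent uniform entry of row $u_0$, keeping the set $S=\{T\ge T(\omega)\}$ fixed. This changes the empirical proportion by at most $1/K$. Hoeffding's inequality and (S.2) prove the claim. If $\omega$ lies in the incomplete row, no replacement is needed. ∎

***Proof of Theorem 4.2:***

The idea is to compare high moments of two characteristic functions. The moments are bounded below by discarding nonnegative terms, as in Welch (1974).

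Let $\varepsilon=\operatorname{err}(R,\mathcal Q_1)$. Fix a block $B$ with $m\le M$ elements, and put
$$\ell=\log(3M),\qquad k=\Big\lfloor\frac n{16\ell}\Big\rfloor,\qquad\sigma^2=\frac{8\ell}n.$$
The assumptions give
$$\ell\ge1,\qquad 1\le k\le M,\qquad k\ge\frac n{32\ell},\qquad k\sigma^2\le\frac12,\qquad M\le2^{n-2}.$$

*Step 1: From $p$-values to distribution functions.* For $\omega\in B$, the statistic $\langle\omega,\cdot\rangle^2$ has full $p$-value $2^{1-n}$ at $\omega$. Its block $p$-value is at least $1/m$. Thus
$$\varepsilon\ge\frac1m-2^{1-n}\ge\frac1{2m}. \tag{S.3}$$

For almost every $a\in\mathbb R^n$, the function $V_a=|\langle a,\cdot\rangle|$ has equal values only at antipodal points. Its distribution under $U_B$ then has atoms of size at most $2/m$. At each atom, its upper tails under $U_B$ and $U$ differ by at most $\varepsilon$. Monotonicity between the atoms and beyond the extreme ones gives
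$$\sup_t|U_B\{V_a\ge t\}-U\{V_a\ge t\}|\le\varepsilon+2/m\le5\varepsilon. \tag{S.4}$$

*Step 2: From distribution functions to characteristic functions.* Define
$$\varphi_B(a)=\int\cos V_a\,dU_B,\qquad\varphi(a)=\int\cos V_a\,dU=\prod_{i=1}^n\cos a_i.$$
For $y,\tau\ge0$, we have
$$\cos(\min(y,\tau))=1-\int_0^\tau\sin t\,\mathbf 1\{y\ge t\}\,dt .$$
Replacing $y$ by $\min(y,\tau)$ changes the cosine by at most $2\cdot\mathbf 1\{y\ge\tau\}$. Hence (S.4) implies
$$|\varphi_B(a)-\varphi(a)|\le5(\tau+2)\varepsilon+4U\{V_a\ge\tau\}.$$

Take $\tau=8\ell$. If $\|a\|^2\le32\ell$, Hoeffding's inequality bounds the last probability by $2e^{-\ell}$. Thus, for almost every such $a$,
$$|\varphi_B(a)-\varphi(a)|\le50\ell\varepsilon+8e^{-\ell}. \tag{S.5}$$

*Step 3: Upper bound on a moment.* Let $a\sim N(0,\sigma^2I_n)$, and write $\|\cdot\|_{2k}$ for the corresponding $L^{2k}$ norm. Let $Z$ be a sum of $2k$ independent fair signs, so that $EZ^2=2k$ and $EZ^4\le12k^2$. Then
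$$E\cos^{2k}a_1=Ee^{-\sigma^2Z^2/2}\le1-k\sigma^2+\tfrac32k^2\sigma^4\le e^{-k\sigma^2/4}.$$
By independence, $\|\varphi\|_{2k}\le e^{-n\sigma^2/8}=e^{-\ell}$.

Moreover,
$$P(\|a\|^2>32\ell)=P(\chi_n^2>4n)\le e^{-n/2}.$$
Since $|\varphi_B-\varphi|\le2$, this event contributes at most $2e^{-n/(4k)}\le2e^{-4\ell}$ to $\|\varphi_B-\varphi\|_{2k}$.

By (S.3), $e^{-\ell}=1/(3M)\le2\varepsilon/3$. Together with (S.5), this gives
$$\|\varphi_B\|_{2k}\le50\ell\varepsilon+11e^{-\ell}\le58\ell\varepsilon. \tag{S.6}$$

*Step 4: Lower bound on the same moment.* Let $Y$ be a uniform element of $B$ multiplied by an independent fair sign. Then $\varphi_B(a)=E_Ye^{i\langle a,Y\rangle}$. For independent copies $Y_1,\dots,Y_{2k}$,
$$E_a\varphi_B(a)^{2k}=E\exp\Big(-\frac{\sigma^2}2\Big\|\sum_{j=1}^{2k}Y_j\Big\|^2\Big)\ge P\Big(\sum_{j=1}^{2k}Y_j=0\Big).$$

The multisets $\{Y_1,\dots,Y_k\}$ and $\{-Y_{k+1},\dots,-Y_{2k}\}$ are independent and identically distributed. They take at most
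$$\binom{2M+k-1}k\le(3eM/k)^k$$
values. By the Cauchy–Schwarz inequality, they coincide with probability at least $(k/(3eM))^k$. When they coincide, the sum is zero. Therefore
$$\|\varphi_B\|_{2k}\ge\sqrt{\frac k{3eM}}\ge\sqrt{\frac n{96eM\ell}}.$$
Combining this with (S.6) and $58\sqrt{96e}<1000$ completes the proof. ∎

***Proof of Theorem 4.3:***

Put $\eta=\varepsilon/4$. Gopalan et al. (2018) construct an explicit, polynomial-time computable map $\Gamma:\mathbb F_2^s\to\{-1,1\}^n$ with
$$s=O\big(\log(n/\eta)\{\log\log(n/\eta)\}^2\big)$$
and the following property. For uniform $y$, the probability that $\Gamma(y)$ lies in any given halfspace is within $\eta$ of the uniform probability of that halfspace.

Choose an integer $\rho\ge s$ with $\rho=O(s+\log(1/\eta))$ and
$$(\rho+1)2^{s-\rho/2}\le\eta .$$
If $2\rho\ge n$, take $r=n$, which gives the full test. Otherwise, take $r=2\rho$.

Write $u=(u',u'')$, and identify each half with an element of the field $\mathbb F_{2^\rho}$. Denote field multiplication by $*$, and let $\pi:\mathbb F_{2^\rho}\to\mathbb F_2^s$ be a surjective $\mathbb F_2$-linear map. Write $\Gamma_0$ for the last $n-r$ coordinates of $\Gamma$, and define
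$$f(u)=\Gamma_0\big(\pi(u'*u'')\big).$$

Consider a halfspace $H$ with coefficient vector $(a',a'',b)$ and threshold $t$. For $y\in\mathbb F_2^s$, put
$$A_y=\{u:\langle a',u'\rangle+\langle a'',u''\rangle\ge t-\langle b,\Gamma_0(y)\rangle\}.$$
Let $B=\{(u,f(u))\}$. Expanding the indicator of $\pi(u'*u'')=y$ in the characters $\chi$ of $\mathbb F_2^s$ gives
$$U_B(H)=2^{-s}\sum_y\sum_\chi\chi(y)\,E_u\big[\mathbf 1_{A_y}(u)\,\chi(\pi(u'*u''))\big]. \tag{S.7}$$

The trivial character contributes $P((u,\Gamma_0(y))\in H)$, with $u$ and $y$ independent and uniform. Applying the property of $\Gamma$ for each fixed $u$ shows that this is within $\eta$ of $U(H)$.

For nontrivial $\chi$, the $2^\rho\times2^\rho$ sign matrix with entries $\chi(\pi(u'*u''))$ has orthogonal rows. Its operator norm is therefore $2^{\rho/2}$.

Order the columns by decreasing $\langle a'',u''\rangle$. In each row, $A_y$ is then an initial segment. The binary expansion of its length splits this segment into dyadic intervals, with at most one of each length $2^j$, $0\le j\le\rho$.

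Fix $j$. For each dyadic interval $I$ of length $2^j$, let $X_I$ be the set of rows whose decomposition uses $I$. The sets $X_I$ are disjoint, as are the intervals $I$. The sum of the matrix entries over all rectangles $X_I\times I$ has absolute value at most
$$2^{\rho/2}\sum_I\sqrt{|X_I||I|}\le2^{3\rho/2}.$$
Summing over $j$ and dividing by $2^{2\rho}$ bounds each expectation with nontrivial $\chi$ in (S.7) by $(\rho+1)2^{-\rho/2}$. The total contribution of these terms is at most $\eta$. Hence
$$|U_B(H)-U(H)|\le2\eta .$$

Every block (4.1) is obtained from $B$ by changing the signs of some coordinates. Such changes preserve both $U$ and the class of halfspaces, so the same bound holds for all blocks. The error is thus at most $2\eta$ for $\mathcal L$ and at most $4\eta=\varepsilon$ for $\mathcal Q_1$. Finally, $M\le2^{2\rho}$ gives the stated size. ∎
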